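\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\AS}{\mathcal{AS}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}{\mathbb F_2}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\I}{\mathcal I}

\title[Virtual Betti numbers without weak factorisation]
{Equivariant virtual Betti numbers without weak factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fichou's theorem that the equivariant Betti numbers
of compact nonsingular sets extend uniquely to the Grothendieck group of
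arc-symmetric sets with a finite group action. The tools are resolution of
singularities and the inequalities of Morse--Bott and Smith. We use neither
weak factorisation, nor a weight filtration, nor the non-equivariant case of
the theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $G$ is a finite group. Arc-symmetric sets with an algebraic action
of $G$ generate a Grothendieck group $K^0(\AS,G)$, in which a set may be cut
along an invariant closed subset and an equivariant vector bundle has the same
class as a trivial one. The main theorem of Fichou \cite{F} says that each
equivariant Betti number $b_i^G$ of compact nonsingular sets, taken with
coefficients in $\f$, extends in exactly one way to a homomorphism
$\beta_i^G:K^0(\AS,G)\to\Z$. We give a simpler proof of this result (theorem
\ref{main}). For the trivial group it proves the existence of the virtual
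Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP1}, in the form
extended to arc-symmetric sets in \cite{F0}.

Resolution of singularities dictates the value of $\beta_i^G$, and the
difficulty is to show that two nonsingular compactifications give the same
value. In \cite{MP1,F0,F} this rests on the weak factorisation theorem
\cite{AKMW}, used in \cite{F} through a version of Bittner's presentation of
the Grothendieck group \cite{Bi}. A second approach \cite{MP2} builds a weight
complex from the extension theorem of Guill\'en and Navarro Aznar \cite{GN},
which relies on cubical hyperresolutions, and reaches arc-symmetric sets
through a filtration by Nash constructible functions. Priziac has used this
theory to recover Fichou's numbers in some cases \cite{P1}, and to define other
additive invariants by means of Stiefel manifolds \cite{P2}.

We compare two compactifications by a direct count. They are placed at the two
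ends of a nonsingular variety $B$ with an action of the multiplicative group.
The action is the gradient flow of a function $f$, and the Betti numbers of
$B(\R)$ can be read off from the critical points of $f$ as well as from those
of $-f$. This gives one identity for $B$, and one for each intersection of
boundary divisors. In the alternating sum of these identities, everything
cancels except the two ends (proposition \ref{key}).

To our knowledge this cancellation argument is new. Its ingredients are not.
The variety $B$ is a birational cobordism in the sense of W{\l}odarczyk
\cite{W1}, constructed as in \cite[section 2]{AKMW} by one blowing-up followed
by resolution. That construction is the easy first step towards weak
factorisation. The later steps (variation of quotients, torification,
factorisation of toroidal maps) play no part here. The formula for the Betti
numbers of $B(\R)$ is Duistermaat's \cite{Du}, and is a real counterpart of the
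decomposition of Bia{\l}ynicki-Birula \cite{BB}. We use Stiefel manifolds as in
\cite{P2}, and the induction on the dimension follows \cite{MP1,F0}. The
cobordism and Duistermaat's formula are both established below.

Section \ref{sect-hom} contains the topology that we need, and section
\ref{sect-cob} the construction of $B$. The theorem is proved in section
\ref{sect-virt}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant homology}\label{sect-hom}

Homology has coefficients in $\f$. The components of a manifold may have
different dimensions. A variety is a reduced quasi-projective scheme over $\R$,
possibly reducible. The preimage of a set of real points is always taken among
real points.

\subsection{Reduction to ordinary homology}

For a closed $G$-manifold $X$ and $i\in\Z$, the number $b_i^G(X)$ is the
dimension of the equivariant Borel--Moore homology group $H_i(X;G,\f)$ of
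\cite{VH}. The only property of this group that we need is Poincar\'e duality
\cite{VH}: if $X$ has pure dimension $d$, it is isomorphic to
$H^{d-i}((X\times EG)/G)$, where $EG$ is a contractible free $G$-complex.

Given a closed manifold $E$ with a free $G$-action, put
$$X_E=(X\times E)/G,\qquad P_E(X)=\sum_k \dim H_k(X_E)\,u^k\in\Z[u].$$
Let $E_m$ be the Stiefel manifold of orthonormal families $(v_g)_{g\in G}$ in
$\R^m$, on which $G$ acts freely by permuting the vectors. It is
$(m-|G|-1)$-connected, so it can replace $EG$ in any fixed degree once $m$ is
large. Poincar\'e duality on the closed manifold $X_{E_m}$ then gives
\begin{equation}\label{stable}
b_i^G(X)=\text{coefficient of $u^{i+\dim E_m}$ in }P_{E_m}(X)
\qquad\text{for all large }m.
\end{equation}
As $d$ does not appear in this formula, it holds for every closed
$G$-manifold.

We now fix $E$ and write $P=P_E$. The manifolds $E_m$ return only in the last
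step of the proof of theorem \ref{main}.

\subsection{Blowings-up and projective bundles}

The next two formulae are standard; the argument for the first is that of
\cite{MP1}.

\begin{lemma}\label{blow}
Let $A$ be a closed $G$-manifold.
\begin{enumerate}
\item If $\widetilde A\to A$ is the blowing-up of a nowhere dense closed
invariant submanifold $C$, with exceptional divisor $\widetilde C$, then
$P(\widetilde A)-P(\widetilde C)=P(A)-P(C)$.
\item If $V$ is an equivariant real vector bundle of rank $n$ on $A$, then
$P(\PP(V))=(1+u+\cdots+u^{n-1})P(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H_*(\widetilde A_E,\widetilde C_E)\to H_*(A_E,C_E)$ is an
isomorphism, so there is an exact sequence
$$\cdots\to H_k(\widetilde C_E)\to H_k(\widetilde A_E)\oplus H_k(C_E)
\to H_k(A_E)\to\cdots.$$
The map $\widetilde A_E\to A_E$ has degree one modulo $2$, hence is onto in
homology by Poincar\'e duality. The sequence therefore breaks into short exact
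sequences, which proves (1). Part (2) is the Leray--Hirsch theorem for the
projectivisation of $V_E\to A_E$.
\end{proof}

\subsection{Actions of the multiplicative group}

Let $\Gm$ be the multiplicative group over $\R$, and let $\Gamma$ be $G$ or
$G\times\Gm$. By a projective $\Gamma$-variety we mean an invariant closed
subvariety of $\PP(V)$, for a real algebraic representation $V$ of $\Gamma$.
This class is stable under products and under blowing up invariant ideal
sheaves.

If $\Gm$ acts on a nonsingular variety $B$, the fixed point scheme $B^\Gm$ is
nonsingular, and its tangent space at $x$ is the weight zero part of $T_xB$
\cite{Iv}. Let $n^+(x)$ and $n^-(x)$ be the numbers of positive and of negative
weights of $T_xB$, counted with multiplicity. They are locally constant on
$B^\Gm$.

\begin{lemma}[cf.\ \cite{Du}]\label{morse}
Let $B$ be a nonsingular projective $G\times\Gm$-variety, and $p:B\to M$ a
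$G$-equivariant and $\Gm$-invariant morphism to a $G$-variety. Let
$Q=p^{-1}(A)$, where $A$ is an invariant union of connected components of
$M(\R)$, and put $F_k^\pm=\{x\in Q\cap B^\Gm : n^\pm(x)=k\}$. Then
$$\sum_k u^kP(F_k^+)=P(Q)=\sum_k u^kP(F_k^-).$$
\end{lemma}

\begin{proof}
Inverting the action exchanges the two equalities, so we prove the second.
Write $B\subset\PP(V)$, and choose a $G$-invariant scalar product for which the
weight decomposition $V=\bigoplus_a V_a$ is orthogonal. For the round metric,
the gradient flow of the $G$-invariant function
$$f([v])=\frac{\sum_a a|v_a|^2}{2|v|^2}$$
is $(s,x)\mapsto e^s\cdot x$. This flow preserves $Q$, so it restricts to the
gradient flow of $f|_Q$. Hence the critical set of $f|_Q$ is $Q\cap B^\Gm$, and
the eigenvalues of the Hessian at a critical point $x$ are the weights of
$T_xB$. Thus $f$ induces a Morse--Bott function on $Q_E$, whose critical set of
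index $k$ is $(F_k^-)_E$. By the Morse--Bott inequalities \cite{Bo}, the
polynomial
$$R(u)=\sum_k u^kP(F_k^-)-P(Q)$$
has nonnegative coefficients. It remains to see that $R(1)\leq0$.

Let $Q_l$ be the set of points of $Q$ fixed by the $2^l$-th roots of unity,
acting on $B(\C)$. Then $Q_0=Q$, and $Q_l=Q\cap B^\Gm$ once $2^l$ exceeds all
differences of weights of $V$. Let $\zeta$ be a primitive $2^{l+1}$-th root of
unity. For $x\in Q_l$ we have
$$\overline{\zeta\cdot x}=\zeta^{-1}\cdot x=\zeta\cdot x
\quad\text{and}\quad p(\zeta\cdot x)=p(x).$$
So $\zeta$ acts on the closed manifold $Q_l$ as an involution, which commutes
with $G$ and has fixed set $Q_{l+1}$. Since $G$ acts freely on $E$, the induced
involution of $(Q_l)_E$ has fixed set $(Q_{l+1})_E$. Smith's inequality
\cite[chapter III]{Br} says that the total Betti number of the fixed set of an
involution is at most that of the manifold. Therefore $\dim H_*((Q_l)_E)$ does
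not increase with $l$, and $R(1)\leq0$.
\end{proof}

\begin{ex}\label{ex-point}
Let $x$ be a real $G$-fixed point of a nonsingular projective $G$-variety $M$
of pure dimension $d\geq1$, and let $B$ be the blowing-up of $M\times\PP^1$ at
$(x,0)$, with $\Gm$ scaling $\PP^1$. The fixed locus consists of the blowing-up
$M'$ of $M$ at $x$, a copy of $M$, and one point with weights
$(1,-1,\ldots,-1)$. Subtracting the two sums of lemma \ref{morse} gives
$$(u-1)\big(P(M'(\R))-P(M(\R))\big)+(u-u^d)P(\{x\})=0,$$
in agreement with lemma \ref{blow}.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Birational cobordisms}\label{sect-cob}

This section extends the construction of example \ref{ex-point} to any
birational morphism.

\subsection{Resolution of singularities}

We use Hironaka's theorems in their canonical, hence equivariant, form; see
\cite{BM}, \cite[theorems 1.0.1--1.0.3]{W2} and \cite[3.9.1]{Ko}.

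\begin{thm}\label{res}
Let $W$ be a projective $\Gamma$-variety.
\begin{enumerate}
\item There is a nonsingular projective $\Gamma$-variety with an equivariant
birational morphism to $W$ which is an isomorphism over the nonsingular locus.
\item Suppose that $W$ is nonsingular, and let $\Omega$ be a dense invariant
open subset. After blowing up finitely many nonsingular invariant centres
disjoint from $\Omega$, the complement of $\Omega$ is a union of nonsingular
invariant divisors $D_1,\ldots,D_r$ meeting transversally.
\end{enumerate}
\end{thm}

In (2), centres of codimension one are allowed, and $D_j$ is the strict
transform of the $j$-th exceptional divisor. It need not be connected.

\subsection{Construction}

Let $\Gm$ act on $\PP^1$ by scaling the coordinate $t$.

\begin{prop}\label{cob}
Let $\pi:M'\to M$ be an equivariant birational morphism between nonsingular
projective $G$-varieties of pure dimension $d$. Every dense open subset of $M$
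contains a dense invariant open subset $U$, over which $\pi$ is an isomorphism,
such that $U\times\PP^1$ is a dense invariant open subset of a nonsingular
projective $G\times\Gm$-variety $B$ with the following properties.
\begin{enumerate}
\item The projection to $U$ extends to a morphism $p:B\to M$. The complement
$D$ of $U\times\PP^1$ is a union of nonsingular invariant divisors
$D_1,\ldots,D_r$ meeting transversally.
\item The closures $N_0$ of $U\times\{0\}$ and $N_\infty$ of
$U\times\{\infty\}$ are obtained from $M'$ and from $M$ respectively by blowing
up nonsingular invariant centres disjoint from $U$.
\item At a point $x\in D(\C)$ fixed by $\Gm$, the weights $a_j$ of the normal
lines of the divisors $D_j$ through $x$ are neither all positive nor all
negative. Moreover $\dim(D\cap B^\Gm)<d$.
\end{enumerate}
\end{prop}

\begin{proof}
Like every birational morphism of projective varieties, $\pi$ is the blowing-up
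of an ideal sheaf $\I$ \cite[theorem 8.1.24]{Liu}. Each translate of $\I$ under
$G$ has the same blowing-up, and so does their product. We may thus take $\I$
invariant. Let $U$ be the complement of an invariant hypersurface containing
the zeros of $\I$ and the complement of the given open set.

Let $W$ be the blowing-up of $M\times\PP^1$ along the subscheme of
$M\times\{0\}$ with ideal $\I+(t)$. The chart of $W$ where a local section
$\varphi$ of $\I$ generates this ideal is the product of the corresponding
chart of $M'$ with a line of coordinate $t/\varphi$. The chart where $t$
generates it misses the closure of $U\times\{0\}$. Hence the closures of
$U\times\{0\}$ and $U\times\{\infty\}$ are $M'$ and $M$, and both lie in the
nonsingular locus of $W$. Apply theorem \ref{res}(1), which leaves them
unchanged, and then theorem \ref{res}(2) with $\Omega=U\times\PP^1$. The result
$B$ satisfies (1), and $D=p^{-1}(M\setminus U)$.

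At each stage of the second process, the closure $N$ of $U\times\{0\}$ or of
$U\times\{\infty\}$ is a divisor fixed pointwise by $\Gm$, hence is open and
closed in the fixed point scheme. Its scheme-theoretic intersection with the
next centre $C$ is then open and closed in $C^\Gm$, so it is nonsingular. The
strict transform of $N$ is the blowing-up of $N$ along $C\cap N$. This proves
(2).

For (3), let $h$ be a local equation of $M\setminus U$ at $p(x)$, and let $z_j$
be local equations of the $D_j$ through $x$. Then $h\circ p$ is a unit times
$\prod z_j^{m_j}$, with all $m_j>0$. This function is $\Gm$-invariant, hence so
is its initial form on $T_xB$, a nonzero multiple of $\prod(d_xz_j)^{m_j}$.
Therefore
$$\sum_j m_ja_j=0,$$
which gives the first assertion. If a component of $D$ were fixed pointwise,
this relation would force all the weights at a general point of it to vanish.
The action would then be trivial on a component of $B$, which is impossible
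since $U\times\PP^1$ is dense.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant virtual Betti numbers}\label{sect-virt}

\subsection{Arc-symmetric sets}

We work in the setting of \cite{F}. A semi-algebraic set $X\subset\PP^n(\R)$ is
\emph{arc-symmetric} if every analytic arc $\gamma$ with $\gamma(s)\in X$ for
small $s<0$ also has $\gamma(s)\in X$ for small $s>0$. These sets go back to
Kurdyka \cite{Ku}. They are stable under boolean operations and under preimages
by morphisms. An isomorphism between two of them is a bijection given by a
birational map which, like its inverse, is defined at every point of the set
concerned. An action of $G$ on $X$ is algebraic if it is induced by an action
by regular maps on the real Zariski closure of $X$.

We say \emph{$G$-set} for an arc-symmetric set with an algebraic action. Using
the map $x\mapsto(g^{-1}x)_{g\in G}$ into $(\PP^n)^G$, where $G$ permutes the
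factors, we regard every $G$-set as an invariant set of real points of a
projective $G$-variety. A $G$-set is \emph{compact nonsingular} if it is a
compact open subset of the set of nonsingular real points of its Zariski
closure. By theorem \ref{res}(1) these are, up to isomorphism, the invariant
unions of connected components of $M(\R)$, for $M$ a nonsingular projective
$G$-variety.

\begin{defi}
The abelian group $K^0(\AS,G)$ has one generator $[X]$ for each equivariant
isomorphism class of $G$-sets, and the following relations:
\begin{itemize}
\item $[X]=[Y]+[X\setminus Y]$, for $Y$ a closed invariant arc-symmetric subset
of $X$;
\item $[V]=[\R^n\times X]$, for $V$ the restriction to $X$ of an equivariant
algebraic vector bundle of rank $n$ on the real Zariski closure of $X$, the
action on $\R^n$ being trivial.
\end{itemize}
\end{defi}

\begin{defi}
Let $X$ be a $G$-set of dimension at most $d$. A \emph{$d$-model} $(M,U,A)$ of
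$X$ consists of a nonsingular projective $G$-variety $M$ of pure dimension $d$
(possibly empty), a dense invariant open subset $U$, an invariant union $A$ of
connected components of $M(\R)$, and an equivariant locally closed embedding of
$U$ in the ambient variety of $X$, such that
$$X\cap U=A\cap U\quad\text{and}\quad\dim(X\setminus U)<d.$$
\end{defi}

A model remains a model when $U$ is replaced by a dense invariant open subset.
The next lemma is a form of Kurdyka's description of arc-symmetric sets
\cite{Ku}.

\begin{lemma}\label{model}
Every $G$-set $X$ of dimension at most $d$ has a $d$-model $(M,U,A)$ with $U$
open in the Zariski closure of $X$. Given a partition $X=X_1\sqcup X_2$ into
$G$-sets, one can arrange that $A=A_1\sqcup A_2$, where $(M,U,A_k)$ is a
$d$-model of $X_k$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the $d$-dimensional irreducible components of the
Zariski closure of $X$, let $M\to Z$ be given by theorem \ref{res}(1), and let
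$Y\subset M(\R)$ be the preimage of $X$.

Suppose that both $Y$ and its complement have interior points in some connected
component of $M(\R)$. Take an analytic arc $\gamma:[0,1]\to M(\R)$ from the
interior of $Y$ to that of the complement: embed $M(\R)$ in a Euclidean space,
approximate a path by a polynomial one, and project it back. Then
$\gamma^{-1}(Y)$ is a finite union of points and intervals, and arc-symmetry
fails at the supremum of its interior. This is a contradiction.

Let $A$ be the union of the components in which $Y$ has interior points. By the
above, $Y$ and $A$ differ by a semi-algebraic set with empty interior, whose
Zariski closure has dimension less than $d$. So any small enough $U$ will do.
For the last assertion, apply the same argument to the preimages of $X_1$ and
$X_2$ in $M(\R)$.
\end{proof}

\subsection{Change of compactification}

A map $\beta$ from the $G$-sets of dimension less than $d$ to $\Z[u]$ will be
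called an \emph{extension of $P$ in dimension less than $d$} if it is invariant
under equivariant isomorphisms, additive for all finite partitions into
$G$-sets, and equal to $P$ on compact nonsingular sets.

Let $w$ be a function on a $G$-set $S$ of dimension less than $d$, with
finitely many values in $\Z[u]$, whose level sets are $G$-sets. We write
$\int_S w\,d\beta=\sum_c c\,\beta(w^{-1}(c))$. This is linear in $w$, because
$\beta$ is additive.

The next proposition takes the place of weak factorisation.

\begin{prop}\label{key}
Let $\beta$ be an extension of $P$ in dimension less than $d$. Let
$\pi:M'\to M$ be an equivariant birational morphism between nonsingular
projective $G$-varieties of pure dimension $d$, which is an isomorphism over a
dense invariant open set $U$. If $A$ is an invariant union of connected
components of $M(\R)$ and $A'=\pi^{-1}(A)$, then
$$P(A')-\beta(A'\setminus U)=P(A)-\beta(A\setminus U).$$
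\end{prop}

\begin{proof}
Shrinking $U$ changes both sides by the same amount, so we may take $U$ and $B$
as in proposition \ref{cob}. For a nonsingular equivariant compactification $N$
of $U$ lying over $M$, let $A_N$ be the preimage of $A$ and put
$$\delta(N)=P(A_N)-\beta(A_N\setminus U).$$
We show that $\delta(M')=\delta(M)$ in three steps.

\begin{enumerate}
\item Blow up $N$ along a nonsingular invariant centre $C$ disjoint from $U$.
In $A_N\setminus U$ this replaces $A_N\cap C$ by its preimage and leaves the
rest unchanged. These two sets are compact nonsingular of dimension less than
$d$, so by lemma \ref{blow}(1) both terms of $\delta(N)$ change by the same
amount. Thus $\delta(M')=\delta(N_0)$ and $\delta(M)=\delta(N_\infty)$.

\item Put $Q=p^{-1}(A)$ and $S=Q\cap B^\Gm\cap D$. By proposition \ref{cob}(3),
$\dim S<d$. For $I\subset\{1,\ldots,r\}$ let $D_I=\bigcap_{j\in I}D_j$, with
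$D_\emptyset=B$. At a fixed point $x$ of $D_I$, let $n_I^\pm(x)$ be the numbers
of positive and negative weights of $T_xD_I$, and put
$$w_I(x)=u^{n_I^+(x)}-u^{n_I^-(x)}.$$
We apply lemma \ref{morse} to each $D_I$ and subtract the two sums. If
$I\neq\emptyset$, the sets $F_k^\pm$ are compact nonsingular subsets of $S$. So
$P=\beta$ on them, and
\begin{equation}\label{strata}
\int_{S\cap D_I}w_I\,d\beta=0.
\end{equation}
For $I=\emptyset$, the set $Q\cap B^\Gm$ is the disjoint union of $A_{N_0}$,
where $w_\emptyset=u-1$, of $A_{N_\infty}$, where $w_\emptyset=1-u$, and of a
compact nonsingular subset of $S$. Since $P(A_N)=\delta(N)+\beta(A_N\cap S)$
for $N=N_0,N_\infty$, we get
\begin{equation}\label{ends}
(u-1)\big(\delta(N_0)-\delta(N_\infty)\big)+\int_S w_\emptyset\,d\beta=0.
\end{equation}

\item Multiply \eqref{strata} by $(-1)^{|I|}$, sum over $I\neq\emptyset$ and
add \eqref{ends}. With $J(x)=\{j:x\in D_j\}$, the result is
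$$(u-1)\big(\delta(N_0)-\delta(N_\infty)\big)
+\int_S\ \sum_{I\subset J(x)}(-1)^{|I|}w_I(x)\,d\beta=0.$$
We claim that the integrand is zero at every $x\in S$. By transversality, the
weights of $T_xD_I$ are those of $T_xB$ with the $a_j$, $j\in I$, removed.
Proposition \ref{cob}(3) gives $j\in J(x)$ with $a_j\leq0$. Adding this $j$ to
$I$, or deleting it, reverses the sign $(-1)^{|I|}$ and preserves $n_I^+(x)$.
So the terms $u^{n_I^+(x)}$ cancel in pairs. An index with $a_j\geq0$ does the
same for the terms $u^{n_I^-(x)}$. This proves the claim, and hence
$\delta(N_0)=\delta(N_\infty)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Existence and uniqueness}

We can now prove Fichou's theorem.

\begin{thm}\label{main}
For every finite group $G$ and every $i\in\Z$, exactly one group homomorphism
$\beta_i^G:K^0(\AS,G)\to\Z$ takes the value $b_i^G(X)$ on each compact
nonsingular $G$-set $X$.
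\end{thm}

\begin{proof}
We treat uniqueness, then extend $P$, and finally let $E$ vary.
\begin{enumerate}
\item\label{gen} The model of lemma \ref{model} gives
$[X]=[A]-[A\setminus U]+[X\setminus U]$. By induction on the dimension, the
compact nonsingular sets generate $K^0(\AS,G)$. Uniqueness follows.

\item\label{def} We extend $P$ by induction on the dimension, starting from
$\beta(\emptyset)=0$. Let $\beta$ be an extension in dimension less than $d$.
For $\dim X\leq d$, choose a $d$-model and put
\begin{equation}\label{formula}
\beta(X)=P(A)-\beta(A\setminus U)+\beta(X\setminus U).
\end{equation}
The right-hand side does not change if we shrink $U$, or if we discard the
components of $M$ that miss $A$. After the latter operation $X\cap U$ is
Zariski dense in $U$, so $U$ is dense and open in the union of the
$d$-dimensional components of the Zariski closure of $X$.

To compare two models $(M_k,U_k,A_k)$, $k=1,2$, of the same $G$-set or of
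isomorphic $G$-sets, we may therefore assume that $U_1=U_2=U$ and
$A_1\cap U=A_2\cap U$. The last terms of \eqref{formula} then agree by
induction. Let $M'$ be a resolution, as in theorem \ref{res}(1), of the closure
of the diagonal copy of $U$ in $M_1\times M_2$. The sets $A_1$ and $A_2$ have
the same preimage in $M'(\R)$, because $U(\R)$ is dense there. Proposition
\ref{key}, applied to $M'\to M_1$ and to $M'\to M_2$, shows that the two models
give the same value. So $\beta(X)$ is well defined and invariant under
isomorphisms.

\item\label{add} If $\dim X<d$, the empty model shows that $\beta(X)$ keeps its
former value. Additivity follows from the second part of lemma \ref{model},
since each term of \eqref{formula} is additive. An invariant union $A$ of
components of $M(\R)$, with $M$ nonsingular projective of pure dimension $d$,
has the model $(M,M,A)$, so $\beta(A)=P(A)$. Any compact nonsingular set of
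dimension $d$ is the disjoint union of such a set and a compact nonsingular set
of smaller dimension. This completes the induction.

\item By proposition \ref{bundle} below, applied to $V$ and to the trivial
bundle, $\beta$ also respects the vector bundle relation. Each $E$ thus gives a
homomorphism $\beta_E:K^0(\AS,G)\to\Z[u]$ extending $P_E$. Let $c_m(\xi)$ be
the coefficient of $u^{i+\dim E_m}$ in $\beta_{E_m}(\xi)$. For $X$ compact
nonsingular, $c_m([X])=b_i^G(X)$ for large $m$, by \eqref{stable}. By step
(\ref{gen}), the sequence $c_m(\xi)$ is then eventually constant for every
$\xi\in K^0(\AS,G)$. Its limit defines the required homomorphism
$\beta_i^G$.\qedhere
\end{enumerate}
\end{proof}

It remains to deal with vector bundles. Here $\beta$ is the extension of $P$
built in steps (\ref{def}) and (\ref{add}).

\begin{prop}\label{bundle}
Let $V$ be the restriction to a $G$-set $X$ of an equivariant algebraic vector
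bundle of rank $n$ on its real Zariski closure. Then $\beta(V)=u^n\beta(X)$.
\end{prop}

\begin{proof}
We use induction on $d=\dim X$. Take a model $(M,U,A)$ as in lemma \ref{model},
with $U$ so small that the bundle has a trivialisation over $U(\R)$, not
necessarily equivariant. Let $\tau$ be the resulting projection to $\R^n$. The
map $v\mapsto(\tau(g^{-1}v))_{g\in G}$ is equivariant and embeds each fibre in
the permutation representation $(\R^n)^G$. After shrinking $U$, the bundle over
$U(\R)$ is therefore the pull-back of the tautological bundle by an equivariant
morphism from $U$ to the Grassmannian of $n$-planes in $(\R^n)^G$. Replace $M$
by a resolution of the closure of the graph of this morphism, and $A$ by its
preimage. The bundle now extends to an equivariant bundle $V'$ on $M$.

The set $V'|_A$ is the complement of $\PP(V')|_A$ in $\PP(V'\oplus\R)|_A$, and
both of these are compact nonsingular. Lemma \ref{blow}(2) gives
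$\beta(V'|_A)=u^nP(A)$. By additivity and induction,
\begin{align*}
\beta(V)&=\beta(V'|_A)-\beta(V'|_{A\setminus U})+\beta(V|_{X\setminus U})\\
&=u^n\big(P(A)-\beta(A\setminus U)+\beta(X\setminus U)\big)=u^n\beta(X).
\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
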